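\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Mp}{\mathcal{M}(P)}
\newcommand{\pre}[1]{{}^{\bullet}#1}
\newcommand{\post}[1]{#1^{\bullet}}
\newcommand{\tu}[1]{\xrightarrow{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\red}[1]{#1{\downarrow}_{B}}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\obs}{obs}

\title{A Short Proof that Resource Bisimilarity\\ in Petri Nets is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A resource of a labeled Petri net is a multiset of places, regarded as a possible part of a marking. Resource bisimilarity is the largest bisimulation that is also a congruence for the addition of resources. Lomazova, Bashkin and Jan\v{c}ar proved it decidable by a tableau method, whose correctness rests on an analysis of the stratified approximations of this relation. We give a shorter proof. It consists of one proposition on bisimulations up to congruence and a two-step recursive procedure, which terminates by Dickson's lemma. It needs no approximations of the equivalence, no finite basis theorem, and no algorithm for membership in a congruence.
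\end{abstract}

\section{Introduction}

Two states of a system are \emph{bisimilar} if each can match the actions of the other, step after step, for as long as they are observed~\cite{Milner}. For the markings of a labeled Petri net this relation is undecidable~\cite{Jancar}. It is also sensitive to context: adding the same tokens to two bisimilar markings may make them distinguishable. Both problems disappear in communication-free nets, or Basic Parallel Processes (BPP), where a transition consumes at most one token~\cite{CHM}.

When tokens stand for resources, context matters, because we want to know whether one collection of tokens can be exchanged for another whatever else the marking holds. This leads to congruences that refine bisimilarity. The present paper is about one of them, \emph{resource bisimilarity}, and about why it is decidable for all labeled Petri nets.

\medskip
\noindent\emph{\textbf{Related work.}}\smallskip

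Bashkin and Lomazova~\cite{BL} introduced two such congruences. Resource similarity, the largest congruence contained in bisimilarity, is undecidable~\cite{SS,BL}. For resource bisimilarity the congruence must itself be a bisimulation.

Lomazova, Bashkin and Jan\v{c}ar~\cite{LBJ} proved resource bisimilarity decidable. They adapt the tableau method used for BPP in~\cite{CHM} (see~\cite{Srba} for a general form of it). Their proof first shows that resource bisimilarity $\simeq$ is a congruence. It then introduces approximations $\simeq_i$, shows that these are congruences whose intersection is $\simeq$, and follows the resulting equivalence levels through two tableau rules. They also mention a second route, by two semidecision procedures. There one would certify inequivalence by some $\simeq_i$, and equivalence by a finite basis of $\simeq$, which exists by R\'edei's theorem~\cite{Redei}. We know of no other proof of their theorem.

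The ideas used below have a longer history. Relations that are bisimulations up to the congruence they generate are Caucal's \emph{self-bisimulations}~\cite{Caucal}. For resources they correspond to the weak transfer property of~\cite{BL}, so the statement of our Proposition~\ref{prop:upto} is essentially known. A branching search for such a relation underlies Hirshfeld's bisimulation trees~\cite{Hirshfeld}; their use for BPP, surveyed in~\cite{JM}, is the closest ancestor of our procedure. St\v{r}\'ibrn\'a~\cite{Stribrna} decides bisimilarity of BPP with Hilbert's basis theorem and Gr\"obner bases. For automata, the algorithms of~\cite{BP,BKK} build a bisimulation up to congruence on the fly, and decide membership in the congruence by confluent rewriting. Our termination argument is the usual one for Buchberger's algorithm and for completion in commutative semigroups (see~\cite{BaLa,Kapur}).

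\medskip
\noindent\emph{\textbf{Our contribution.}}\smallskip

We prove the decidability theorem of~\cite{LBJ} in full, for arbitrary labeled nets with weighted arcs. Dickson's lemma is the only result that the proof quotes. Three choices make it short.
\begin{enumerate}
\item The procedure decides whether a whole finite relation $B$ is contained in $\simeq$. A recursive call only enlarges $B$, and both answers are justified by one induction on the recursion. This removes the relations $\simeq_i$ and the equivalence levels.
\item Before a pair is added to $B$, its two resources are rewritten separately with the pairs already in $B$. The rewriting need not be confluent, since termination depends only on its results being irreducible. This removes the need for R\'edei's theorem, and for deciding the congruence generated by $B$.
\item One proposition shows both that positive answers are sound and that $\simeq$ is a congruence. Its proof uses a relation that is a congruence by its very form, so additivity and transitivity need no separate bisimulation arguments.
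\end{enumerate}

\emph{Organization of the paper.} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:resbis} defines resource bisimilarity and proves the proposition. Section~\ref{sec:alg} contains the procedure and the main theorem, and Section~\ref{sec:concl} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Multisets.}
Let $P$ be a finite set and $\Nat=\{0,1,2,\dots\}$. We write $\Mp=\Nat^P$ for the set of multisets over $P$, and $\emptyset$ for the zero multiset. The sum $r+s$ and the order $r\leq s$ are taken componentwise, and $|r|=\sum_{p\in P}r(p)$. Subtraction is truncated: $(r-s)(p)=\max\{r(p)-s(p),0\}$. Hence
\begin{equation}\label{eq:minus}
x\leq r+w \quad\text{if and only if}\quad x-r\leq w .
\end{equation}
\emph{Dickson's lemma}~\cite{Dickson} says that for every infinite sequence $x_0,x_1,\dots$ in $\Mp$ there are $i<j$ with $x_i\leq x_j$.

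We fix an ordering of $P$ and write $r\sqsubset s$ if $|r|<|s|$, or if $|r|=|s|$ and $r$ is lexicographically smaller than $s$. This is a strict total order in which every multiset has finitely many predecessors, and $r\sqsubset s$ implies $r+v\sqsubset s+v$.

\paragraph{Labeled Petri nets.}
A \emph{labeled Petri net} $N=(P,T,W,l)$ consists of disjoint finite sets $P$ of places and $T$ of transitions, arc weights $W:(P\times T)\cup(T\times P)\to\Nat$, and a map $l$ that gives each transition an action. A transition $t$ determines the multisets $\pre{t}=W(\cdot,t)$ and $\post{t}=W(t,\cdot)$. Elements of $\Mp$ are called \emph{markings} or \emph{resources}. There is a \emph{firing} $m\tu{t}m'$ when $\pre{t}\leq m$ and $m'=(m-\pre{t})+\post{t}$. Thus $m'$ is determined by $m$ and $t$, and
\begin{equation}\label{eq:mono}
m\tu{t}m' \quad\text{implies}\quad m+v\tu{t}m'+v \quad\text{for all } v\in\Mp .
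\end{equation}
From now on $N$ is an arbitrary such net, and all relations are binary relations on $\Mp$.

\paragraph{Bisimulations and congruences.}
A relation $R$ has the \emph{transfer property} if, whenever $(r,s)\in R$ and $r\tu{t}r'$, some firing $s\tu{u}s'$ satisfies $l(u)=l(t)$ and $(r',s')\in R$. It is a \emph{bisimulation} if both $R$ and $R^{-1}$ have this property. \emph{Bisimilarity} $\sim$ is the union of all bisimulations.

A \emph{congruence} is an equivalence that contains, along with any pair $(r,s)$, all pairs $(r+v,s+v)$. We write $\gen{B}$ for the least congruence containing a relation $B$. One set \emph{meets} another if they have a common element.

\section{Resource bisimilarity}\label{sec:resbis}

By~\eqref{eq:minus}, $\pre{t}-r$ is the least multiset that must be added to $r$ so that $t$ can fire. A resource bisimulation requires that $s$, given the same supplement, can answer this firing. The following is the definition of~\cite{LBJ}, phrased in terms of the sets of possible outcomes.

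\begin{definition}
For $r,s\in\Mp$ and $t\in T$, let $\nxt_t(r,s)$ be the set of pairs $(r',s')$ such that
\[
r+(\pre{t}-r)\tu{t}r' \qquad\text{and}\qquad s+(\pre{t}-r)\tu{u}s'
\]
for some $u\in T$ with $l(u)=l(t)$. The \emph{tests} of a relation $R$ are the sets $\nxt_t(r,s)$ with $(r,s)\in R$ and $t\in T$.

The relation $R$ has the \emph{resource transfer property} if it meets each of its tests. It is a \emph{resource bisimulation} if both $R$ and $R^{-1}$ have this property. \emph{Resource bisimilarity} $\simeq$ is the union of all resource bisimulations.
\end{definition}

The set $\nxt_t(r,s)$ can be computed from $t,r,s$. It has at most $|T|$ elements and may be empty. Directly from the definition, $\simeq$ is symmetric and meets each of its tests.

\begin{proposition}\label{prop:upto}
If $B$ is a symmetric relation and $\gen{B}$ meets every test of $B$, then $\gen{B}\subseteq{\simeq}$.
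\end{proposition}

\begin{proof}
Write $[m]$ for the $\gen{B}$-class of $m$, and put
\begin{align*}
\obs(m)&=\{\,(l(t),[m'])\mid t\in T,\ m\tu{t}m'\,\},\\
\rho&=\{\,(r,s)\mid \obs(r+w)=\obs(s+w)\text{ for all }w\in\Mp\,\}.
\end{align*}
The relation $\rho$ is an equivalence because it is defined by equalities, and a congruence because $w$ ranges over all multisets.

We show that $B\subseteq\rho$. Let $(r,s)\in B$ and $r+w\tu{t}m$. By~\eqref{eq:minus}, $w=(\pre{t}-r)+v$ for some $v$. Take $(r',s')\in\nxt_t(r,s)\cap\gen{B}$ and add $v$ to the two firings that produce this pair. By~\eqref{eq:mono} we get $m=r'+v$ and $s+w\tu{u}s'+v$, where $l(u)=l(t)$ and $[s'+v]=[r'+v]$. So $\obs(r+w)\subseteq\obs(s+w)$, and the symmetry of $B$ gives equality.

It follows that $\gen{B}\subseteq\rho$. For $(r,s)\in\gen{B}$ and $t\in T$, the equality $\obs(r+w)=\obs(s+w)$ with $w=\pre{t}-r$ shows that $\gen{B}$ meets $\nxt_t(r,s)$. Being symmetric, $\gen{B}$ is therefore a resource bisimulation.
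\end{proof}

\begin{corollary}\label{cor:cong}
The relation $\simeq$ is a congruence. Moreover, it is the largest congruence that is a bisimulation; in particular, it is contained in $\sim$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:upto} with $B={\simeq}$ gives the first statement. If $\pre{t}\leq r$ then $\pre{t}-r=\emptyset$, so $\simeq$ is a bisimulation. Conversely, let a congruence $R$ be a bisimulation, let $(r,s)\in R$, and put $w=\pre{t}-r$ for some $t\in T$. The transfer property at $(r+w,s+w)\in R$ shows that $R$ meets $\nxt_t(r,s)$. Hence $R\subseteq{\simeq}$.
\end{proof}

Only the first statement is used below. The second confirms that the two descriptions of resource bisimilarity agree.

\section{Algorithm for checking resource bisimilarity}\label{sec:alg}

\noindent\textbf{The problem:}\\
The input is a labeled Petri net $N$ and a finite symmetric relation $B$, and the question is whether $B\subseteq{\simeq}$. Asking whether $r_0\simeq s_0$ is the case $B=\{(r_0,s_0),(s_0,r_0)\}$.

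\medskip
We use the pairs of $B$ to make resources smaller. A \emph{$B$-step} replaces a resource $x+v$ with $y+v$, where $(x,y)\in B$ and $y\sqsubset x$. Each step descends in the order $\sqsubset$. So if we start from $r$ and make steps as long as possible, we stop at some resource, which we denote by $\red{r}$. When several steps are available, any fixed computable choice will do, say the first applicable pair in a listing of $B$.

\begin{claim}[Properties of rewriting]\label{cl:red}
For every $r\in\Mp$:
\begin{enumerate}
\item $(r,\red{r})\in\gen{B}$;
\item if $(x,y)\in B$ and $y\sqsubset x$, then $x\not\leq\red{r}$.
\end{enumerate}
\end{claim}

\begin{proof}
A $B$-step stays within a $\gen{B}$-class, and no $B$-step applies to $\red{r}$.
\end{proof}

We say that $B$ \emph{passes} a test if the test contains a pair $(r,s)$ with $\red{r}=\red{s}$.

\begin{quote}
\textbf{Procedure CHECK$(B)$}
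\begin{enumerate}
\item If $B$ passes all its tests, return YES.
\item Otherwise take the first test of $B$ that is not passed. For each pair $(r,s)$ in it, call
\[
\mathrm{CHECK}\big(B\cup\{(\red{r},\red{s}),\,(\red{s},\red{r})\}\big).
\]
Return YES if at least one of these calls returns YES. Return NO otherwise, in particular if the test is empty.
\end{enumerate}
\end{quote}

\begin{theorem}[CHECK decides resource bisimilarity]\label{th:main}
For every labeled Petri net and every finite symmetric relation $B$ on its resources:
\begin{enumerate}
\item $\mathrm{CHECK}(B)$ terminates;
\item it returns YES if and only if $B\subseteq{\simeq}$.
\end{enumerate}
Consequently, resource bisimilarity in labeled Petri nets is decidable.
\end{theorem}

\begin{proof}
1) A call makes at most $|T|$ direct recursive calls, and the rest of its work is finite. So a call that does not terminate makes another call that does not terminate. This would give an infinite chain of calls, with arguments $B_0\subseteq B_1\subseteq\cdots$, where
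\[
B_{i+1}=B_i\cup\{(x_i,y_i),(y_i,x_i)\}
\]
and both $x_i$ and $y_i$ are values of ${\downarrow}_{B_i}$. They differ, because the chosen test was not passed; we name them so that $y_i\sqsubset x_i$. For all $i<j$ we have $(x_i,y_i)\in B_j$, and so $x_i\not\leq x_j$ by Claim~\ref{cl:red}(2). This contradicts Dickson's lemma.

\smallskip
2) By 1), we may use induction on the depth of the recursion started by $\mathrm{CHECK}(B)$.

Suppose that the answer is YES. If it is given in step~1, then $\gen{B}$ meets every test of $B$ by Claim~\ref{cl:red}(1), and $B\subseteq{\simeq}$ by Proposition~\ref{prop:upto}. If it is given in step~2, then a superset of $B$ is contained in $\simeq$ by the induction hypothesis.

Conversely, suppose that $B\subseteq{\simeq}$ and that step~2 is reached. The chosen test is also a test of $\simeq$, so it contains a pair $(r,s)$ with $r\simeq s$. By Corollary~\ref{cor:cong} we have $\gen{B}\subseteq{\simeq}$, and Claim~\ref{cl:red}(1) gives
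\[
\red{r}\;\simeq\; r\;\simeq\; s\;\simeq\;\red{s}.
\]
The argument of the call made for $(r,s)$ is thus contained in $\simeq$. That call returns YES by the induction hypothesis, and hence so does $\mathrm{CHECK}(B)$.
\end{proof}

\begin{example}
Take places $X,Y,Z$, in this order, and two transitions $t,u$ with the same label, where
\[
\pre{t}=X+Z,\quad \post{t}=2X,\qquad \pre{u}=Y+Z,\quad \post{u}=Y .
\]
For $n\geq 1$ we have $\nxt_t(nX,Y)=\{((n+1)X,Y)\}$, so no finite resource bisimulation contains $(X,Y)$.

For $B=\{(X,Y),(Y,X)\}$, a step replaces one $X$ with $Y$. The tests that are not passed are $\{(2X,Y)\}$ and $\{(Y,2X)\}$, and either of them leads to adding $(2Y,Y)$ and $(Y,2Y)$. With the enlarged relation, every nonempty multiset over $\{X,Y\}$ rewrites to $Y$. Each test of this relation contains a pair of such multisets, so the second call returns YES. Thus $X\simeq Y$.
\end{example}

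\section{Conclusions and additional remarks}\label{sec:concl}

We have derived the decidability of resource bisimilarity from the monotonicity of firing, used in Proposition~\ref{prop:upto}, and from one application of Dickson's lemma. The tableau proof of~\cite{LBJ} needs Corollary~\ref{cor:cong}, an ordered rewriting rule and Dickson's lemma as well, and it adds the theory of the relations $\simeq_i$ and of equivalence levels. The route by two semidecision procedures needs a statement like Proposition~\ref{prop:upto} to verify a guessed basis, together with R\'edei's theorem and a separate argument for inequivalence.

The equality $\red{r}=\red{s}$ is sufficient for $(r,s)\in\gen{B}$, but it is not necessary. So CHECK may add a pair that already lies in $\gen{B}$. This does no harm: even when the congruence stays the same, the set of resources that admit a $B$-step grows. For this reason no critical pairs or Gr\"obner bases appear.

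The proof also limits the depth of the recursion. Let $n$ bound the cardinalities of the resources in the initial relation, and let $c=\max_t|\pre{t}|+\max_t|\post{t}|$. Forming a test raises cardinalities by at most $c$, and rewriting never raises them. Along any chain of calls we therefore have $|x_i|\leq n+(i+1)c$, besides $x_i\not\leq x_j$ for $i<j$. For fixed $|P|$, the length of such sequences is bounded by a primitive recursive function of $n$ and $c$~\cite{FFSS}. We do not claim that this bound is tight.

In communication-free nets $\sim$ is a congruence, so it equals $\simeq$ by Corollary~\ref{cor:cong}, and Theorem~\ref{th:main} includes the decidability of bisimilarity for these nets~\cite{CHM}. In general, the relation found by a successful run need not generate all of $\simeq$. The question from~\cite{LBJ} of whether a finite basis of $\simeq$ can be computed is not settled here.

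\end{document}
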